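# Efficient Causal Inference in Factor Models with Few or Many Controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the systematic causal effect in the factor model of Bai and Wang (2026), where an intervention changes the loadings and slopes of treated units. Their inference requires many controls and restricts the number of controls relative to the number of periods. We construct an estimator that needs neither condition. It is asymptotically normal once the total number of units and the numbers of pre- and post-treatment periods diverge, in any proportions, provided the factor at the target date is not near zero. The number of controls may be as small as the number of factors. A reweighted version attains the efficiency bound under independent Gaussian errors with unknown unit-specific variances. Lower bounds show that the three dimensions must diverge and that the exception near a zero factor is unavoidable. A slightly wider interval is valid there as well.

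## 1. Introduction

Factor models allow policy evaluation without parallel trends, because units may respond differently to common shocks. Bai and Wang (2026) place both potential outcomes in such a model. Their target is the systematic part $\tau_{it}^*$ of the effect on one treated unit at one date.

They estimate the factors from the controls and regress treated outcomes on these estimates before and after the intervention. Let there be $n_0$ treated units, $n_1$ controls, $T_0$ pre-treatment periods and $T_1$ post-treatment periods, with $n=n_0+n_1$ and $T=T_0+T_1$. Their Proposition 1 gives asymptotic normality when

$$
n_1,T_0,T_1\to\infty,\qquad \sqrt{n_1}/T\to0,\qquad \sqrt T/n_1\to0. \tag{1.1}
$$

The variance is generically of order $1/T_0+1/T_1+1/n_1$. These conditions exclude long panels with a moderate donor pool, very wide panels, and reforms that reach all but a few units.

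We obtain three results. First, with a new estimator, (1.1) can be replaced by

$$
\min(n,T_0,T_1)\to\infty. \tag{1.2}
$$

Either $n_0$ or $n_1$ may stay fixed. Covariates, heteroskedasticity and serial correlation are allowed. A new estimator is needed, since the original $t$-statistic can diverge under the null when (1.1) fails.

Second, the variance falls to order $1/T_0+1/T_1+1/n$. We find the exact efficiency bound under independent Gaussian errors and attain it.

Third, (1.2) is necessary. We also quantify the obstacle to regular inference when the factor at the target date is near zero.

Two ideas lie behind these results. Because treated outcomes follow the factor model, all $n$ units carry information about the factors. Controls are needed only to put the pre- and post-treatment loadings in the same coordinates, and a few controls suffice for that. In addition, factors estimated from a small separate group of units serve as instruments. This avoids the attenuation bias that comes from regressing on estimated factors.

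Section 2 states the model and reviews related work. Section 3 discusses identification. Section 4 presents the estimator and the results, and Section 5 concludes. Assumptions, standard errors and proofs are in the Appendix.

## 2. Modeling the Potential Outcomes

Let $\mathcal I$ and $\mathcal C$ be the treated and control groups, and $\mathcal T_0$ and $\mathcal T_1$ the two time blocks. The potential outcomes are

$$
Y_{ks}(d)=\lambda_k(d)'f_s+X_{ks}'\beta(d)+\varepsilon_{ks}(d),\qquad d=0,1,
$$

with $f_s\in\mathbb R^r$ and $X_{ks}\in\mathbb R^p$. The number of factors $r$ is known. We observe $Y_{ks}(1)$ on $\mathcal I\times\mathcal T_1$ and $Y_{ks}(0)$ elsewhere. Write $\varepsilon_{ks}$ for the error in the observed outcome. Fix $i\in\mathcal I$ and $t\in\mathcal T_1$. The target is

$$
\tau_{it}^*=\alpha'f_t+X_{it}'\{\beta(1)-\beta(0)\},\qquad \alpha=\lambda_i(1)-\lambda_i(0).
$$

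Collect block $d$ in $n\times T_d$ matrices $Y_d$ and $E_d$. Let $F_d$ hold its factors and $\Lambda_d$ the loadings in force during it. The control rows of $\Lambda_0$ and $\Lambda_1$ coincide and are denoted $\Lambda_{\mathcal C}$. Let $Z_0(b)$ have entries $X_{ks}'b$ for $s\in\mathcal T_0$. For $s\in\mathcal T_1$, let $Z_1(b)$ have these entries in treated rows and zeros in control rows, and define $Z_c(b)$ the other way round. Then

$$
Y_0=\Lambda_0F_0'+Z_0(\beta(0))+E_0,\qquad
Y_1=\Lambda_1F_1'+Z_1(\beta(1))+Z_c(\beta(0))+E_1.
$$

We write $X_{k,d}$ for the $T_d\times p$ covariate matrix of unit $k$, $P_A$ for the projection on the columns of $A$, $M_A=I-P_A$, and $\iota_k$ for a coordinate vector.

### 2.1 Relationship with Factor-Based Imputation

Xiong and Pelger (2023) also test for treatment effects that operate through loadings, in large panels. Bai and Ng (2021) and Yan and Wainwright (2024) impute a missing block of untreated outcomes, and the latter prove an instance-wise efficiency bound for Gaussian noise. Bordino, Berrett and Klopp (2026) improve precision by pooling several outcome panels that share factors.

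In these imputation problems the treated post-treatment block is missing, so information about $f_t$ comes from units untreated at date $t$. Here that block is informative, which changes both the rate and the number of controls required.

### 2.2 Relationship with Bias Corrections and Instrumental Variables

The condition $\sqrt T/n_1\to0$ is inherited from factor-augmented regression (Bai and Ng, 2006). Gonçalves and Perron (2014) and Jiang, Uematsu and Yamagata (2025) correct the leading bias when this ratio, or its weak-factor analogue, has a finite limit.

Using some units as instruments for others goes back to Madansky (1964). The idea appears in Harding, Lamarche and Muris (2022), and in the synthetic control methods of Shi et al. (2021) and Fry (2024), which target effects averaged over time. Anatolyev and Mikusheva (2022) split the time dimension in a similar way. Aligning two factor analyses through a few stable variables is the anchor method of psychometrics (Kolen and Brennan, 2014). We borrow both devices. The contribution is the resulting theory for a unit-date effect over the whole range (1.2).

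## 3. Identification through the Control Units

Suppose $\Lambda_{\mathcal C}$ has rank $r$. Define $\omega\in\mathbb R^n$ to be zero on $\mathcal I$, and set

$$
\omega_{\mathcal C}=\Lambda_{\mathcal C}(\Lambda_{\mathcal C}'\Lambda_{\mathcal C})^{-1}\lambda_i(0),\qquad a=\iota_i-\omega. \tag{3.1}
$$

Then $\Lambda_0'a=0$ and $\Lambda_1'a=\alpha$, so

$$
\tau_{it}^*=a'\Lambda_1f_t+X_{it}'\{\beta(1)-\beta(0)\}.
$$

The weights $a$ depend only on the column space of $\Lambda_0$. The vector $\Lambda_1f_t$ is the common component of the post-treatment block at date $t$. Each can be recovered from its own block using all $n$ units, and neither depends on a rotation. The factor part of the effect is therefore a synthetic control contrast applied to denoised outcomes, and $r$ controls are enough to form it.

## 4. Estimation and Inference

### 4.1 The Estimator

Choose as *reference group* either $\mathcal I$ or $\mathcal C$, provided its size $n_*$ diverges. The larger group is a natural choice.

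**Step 1 (instruments).** Draw a simple random sample of $m$ units other than $i$ from the reference group, with $m\to\infty$ and $m/n_*\to0$. Call it the *pilot*. In each block, apply the least squares interactive effects estimator of Bai (2009) to the pilot. Let $G_d$ be the estimated factors, with $G_d'G_d/T_d=I_r$.

The pilot is then set aside. Unless stated otherwise, all matrices and counts refer to the remaining units. The counts change only by a factor $1+o(1)$.

**Step 2 (slopes and loadings).** For $d=0$ and then $d=1$, put

$$
U_0(b)=Y_0-Z_0(b),\qquad U_1(b)=Y_1-Z_c(\widehat\beta(0))-Z_1(b),\qquad L_d(b)=U_d(b)G_d/T_d.
$$

Start from $b^{(0)}=\arg\min_b\|U_d(b)M_{G_d}\|_F^2$ and iterate the linear regression

$$
b^{(j+1)}=\arg\min_b\big\|M_{L_d(b^{(j)})}U_d(b)M_{G_d}\big\|_F^2.
$$

With $J=\lceil\log_2T\rceil+1$, set $\widehat\beta(d)=b^{(J)}$ and $\widehat\Lambda_d=L_d(\widehat\beta(d))$. Without covariates, this step is simply $\widehat\Lambda_d=Y_dG_d/T_d$.

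**Step 3 (factors).** Set $\widehat F_d=U_d(\widehat\beta(d))'\widehat\Lambda_d(\widehat\Lambda_d'\widehat\Lambda_d)^{-1}$.

**Step 4 (effect).** Compute $\widehat a$ from (3.1) using the rows of $\widehat\Lambda_0$. Set $\widehat\alpha=\widehat\Lambda_1'\widehat a$ and

$$
\widehat\tau_{it}^*=\widehat\alpha'\widehat f_t+X_{it}'\{\widehat\beta(1)-\widehat\beta(0)\}.
$$

### 4.2 Inference for Arbitrary Panel Dimensions

Let $T_*=\min(T_0,T_1)$ and $g=X_{it}-X_{i,1}'F_1(F_1'F_1)^{-1}f_t$. Define

$$
\nu^2=\frac{\|f_t\|^2}{T_*}+\frac{\|\alpha\|^2}{n}+\frac{\|g\|^2}{n_0T_1},\qquad
\delta=\frac1{\sqrt n}+\frac1{\sqrt{T_*}},\qquad
\eta=\frac{\delta}{\sqrt{T_*}}.
$$

Here $\nu$ is the order of the standard error and $\eta$ is the order of the second-order terms. Appendix A.2 defines a weight array $\Psi$, the conditional variance $V$ of $\sum_{k,s}\Psi_{ks}\varepsilon_{ks}$, and a kernel estimator $\widehat V$. Its integer bandwidth $K$ satisfies $K\to\infty$ and $K\delta\to0$.

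**Proposition 1.** *Let Assumptions A.1–A.3 hold and let $\min(n,T_0,T_1)\to\infty$, with $n_0\ge1$ and $n_1\ge r$ otherwise arbitrary. Then $V$ has exact order $\nu^2$ in probability, and the following hold.*

*(i) The estimator has the expansion*

$$
\widehat\tau_{it}^*-\tau_{it}^*=\sum_{k,s}\Psi_{ks}\varepsilon_{ks}+o_p(\nu)+O_p(\eta).
$$

*(ii) If $K\eta/\nu\overset p\to0$, and in particular if $1/\|f_t\|=O_p(1)$, then*

$$
\widehat V^{-1/2}(\widehat\tau_{it}^*-\tau_{it}^*)\Rightarrow N(0,1).
$$

*(iii) With no condition on $\nu$, the interval $\widehat\tau_{it}^*\pm(z\widehat V^{1/2}+K\eta)$ has asymptotic coverage at least $P(|N(0,1)|\le z)$, for every $z>0$.*

The data generating process may change with the sample size, so these statements are uniform over the model. The condition $1/\|f_t\|=O_p(1)$ holds whenever unit effects are included as a constant factor. It also holds if $f_t$ has a fixed distribution with no atom at zero. In these cases $K\eta$ is negligible, and the interval in (iii) has asymptotically exact coverage.

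The gain in precision can be unbounded even within the range (1.1). If $\alpha\ne0$ and $n_0=T_0=T_1=n_1^{3/2}$, the standard error of Bai and Wang has order $n_1^{-1/2}$. Ours has order $n_1^{-3/4}$.

Suppose next that $f_t=0$, $X_{it}\ne0$ and $T_0\asymp T_1$. For slowly growing $K$, part (ii) then needs only $n_0=o(\min(n,T))$. Bai and Wang require this together with $n_0T/n_1^2\to0$ and (1.1). If $f_t=0$ and the blocks have very different lengths, some designs covered by their normal limit are covered here only by parts (i) and (iii).

The wider range is not available for the original estimator. The next example exhibits the attenuation bias studied by Gonçalves and Perron (2014).

**Proposition 2.** *Let $r=n_0=1$, $p=0$ and $T_0=T_1$. Let all loadings equal one, let $f_s=1+d$ on $\mathcal T_d$, and let the errors be i.i.d. $N(0,1)$, so that $\tau_{it}^*=0$. If $n_1\to\infty$ and $\sqrt T/n_1\to\infty$, the $t$-statistic of Bai and Wang diverges to $+\infty$ in probability.*

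### 4.3 Efficiency

Let the factors, loadings and covariates be nonrandom. Let the errors be independent $N(0,\sigma_k^2)$, where the unknown $\sigma_k$ lie in a known compact subset of $(0,\infty)$. Write $\lambda_{k1}'$ for row $k$ of $\Lambda_1$. With sums over all units, pilot included, define

$$
\begin{aligned}
V^*={}&\Big\{\sigma_i^2+\lambda_i(0)'\Big(\sum_{k\in\mathcal C}\frac{\lambda_k(0)\lambda_k(0)'}{\sigma_k^2}\Big)^{-1}\lambda_i(0)\Big\}\sum_{d=0}^1f_t'(F_d'F_d)^{-1}f_t\\
&+\alpha'\Big(\sum_{k}\frac{\lambda_{k1}\lambda_{k1}'}{\sigma_k^2}\Big)^{-1}\alpha
+g'\Big(\sum_{k\in\mathcal I}\frac{X_{k,1}'M_{F_1}X_{k,1}}{\sigma_k^2}\Big)^{-1}g.
\end{aligned}
$$

The second term inside the braces is the cost of aligning the two blocks. It has order $1/n_1$, so having few controls inflates the variance only by a bounded factor.

The reweighted estimator $\widehat\tau_{it}^w$ is computed as follows. Let $\widehat\sigma_k^2$ be the mean squared pre-treatment residual of unit $k$, moved to the nearest admissible value. Divide the post-treatment outcomes and covariates of unit $k$, and row $k$ of $\widehat\Lambda_0$, by $\widehat\sigma_k$. Repeat Steps 2 and 3 for $d=1$, apply Step 4, and multiply the result by $\widehat\sigma_i$.

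**Proposition 3.** *In this Gaussian model, let Assumptions A.1–A.2 and (1.2) hold, with $\eta=o(\nu)$. There are local perturbations $P_u$, $u\in\mathbb R$, of the given model $P_0$ that satisfy the same assumptions. Denote their effects by $\tau_u$.*

*(i) For every estimator $\widetilde\tau$, even one that knows the $\sigma_k$, and every bounded continuous loss $\ell$ that is a nondecreasing function of $|x|$,*

$$
\lim_{B\to\infty}\liminf\ \sup_{|u|\le B}\mathbb E_u\,\ell\Big(\frac{\widetilde\tau-\tau_u}{\sqrt{V^*}}\Big)\ge \mathbb E\,\ell(N(0,1)).
$$

*(ii) Uniformly over bounded $u$, $(\widehat\tau_{it}^w-\tau_u)/\sqrt{V^*}\Rightarrow N(0,1)$ under $P_u$. The same holds for $\widehat\tau_{it}^*$ if the $\sigma_k$ are equal.*

### 4.4 Necessity of the Conditions

**Proposition 4.** *Let $p=0$.*

*(a) If $f_t\ne0$ and $\lambda_i(0)$ is outside the span of the control loadings, then $\tau_{it}^*$ is not identified.*

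*(b) Let the errors be i.i.d. $N(0,1)$, and the factors and loadings nonrandom and bounded. There is $c>0$, depending only on these bounds, with the following property. For all sample sizes and every estimator $\widetilde\tau$,*

$$
P\Big(|\widetilde\tau-\tau_{it}^*|\ge c\big\{\nu+(nT_*)^{-1/2}\big\}\Big)\ge c
$$

*at some parameter value obtained by moving $\lambda_i(0)$, $\lambda_i(1)$ and $f_t$ by at most $T_0^{-1/2}$, $T_1^{-1/2}$ and $n^{-1/2}$. Here $\nu$ is evaluated at the original value.*

*(c) Let the dependence coefficients $\vartheta_j$ of Assumption A.3 be positive and nonincreasing, with $\vartheta_0\ge2$. For any sample sizes with $n_1,T_0,T_1\to\infty$, there are two models satisfying Assumptions A.1–A.3 whose effects differ by $\vartheta_T/2$, while the total variation distance between their outcome distributions tends to zero. In one of them $f_t=0$ and $\nu=n^{-1/2}$.*

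Part (a) shows that $n_1\ge r$ is generically necessary. Part (b), applied with $f_t$ and $\alpha$ of constant order, shows that uniform consistency requires (1.2).

Parts (b) and (c) account for the two terms in $\eta=(nT_*)^{-1/2}+T_*^{-1}$. No estimator avoids the first. Since $\vartheta_j$ may decay like $1/(j\log^2j)$, the second is also unavoidable in the worst case, up to logarithms, when $T_0\asymp T_1$.

## 5. Conclusion

When both potential outcomes follow a factor model, a unit-date effect can be estimated as soon as the panel has many units and two long time blocks. The division of units between treatment and control does not affect the generic rate, and the relative sizes of the dimensions do not affect validity.

We retain the strong factors and cross-sectional independence assumed by Bai and Wang. Inference is valid under serial correlation, but exact efficiency is proved only without it. The results are asymptotic, and we have not studied the choice of pilot size or bandwidth in finite samples.

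## Appendix A. Proof of Proposition 1

### A.1 Notation used in the proof

The *design* consists of the factors, loadings and covariates. We write $\|\cdot\|$ for the spectral norm, $\langle A,B\rangle=\operatorname{tr}(A'B)$, $\circ$ for the entrywise product, and $E=[E_0,E_1]$. The letters $c$ and $M$ denote positive constants.

For a set of cells $\mathcal R$, let $|A|_{\mathcal R}$ be the fourth root of the average of $A_{ks}^4$ over $\mathcal R$. If $A$ has $n$ rows, $|A|$ is the largest of these quantities over the row sets $\{i\}$, $\mathcal I$ and $\mathcal C$, using all columns. For a factor matrix, $|A|$ uses all entries. If $A$ has $q$ columns and $S$ is one of these row sets or the whole sample, then

$$
\|A_S\|_F\le\sqrt{q\,\#S}\;|A|.
$$

### A.2 Standard errors

Define

$$
h_d=F_d(F_d'F_d)^{-1}f_t,\qquad v=\Lambda_1(\Lambda_1'\Lambda_1)^{-1}\alpha,\qquad \Gamma=\sum_{k\in\mathcal I}X_{k,1}'M_{F_1}X_{k,1},
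$$

$$
W=Z_1(\Gamma^{-1}g)M_{F_1},\qquad \Psi=\big[-ah_0',\ \ ah_1'+v\iota_t'+W\big].
$$

Let $V$ be the variance of $\langle\Psi,E\rangle$ given the design and the pilot.

Form $\widehat\Psi$ by substituting $\widehat a$, $\widehat\alpha$, $\widehat\Lambda_1$, $\widehat F_d$ and $\widehat f_t$. In $\widehat h_0$, first convert $\widehat f_t$ to pre-treatment coordinates by using

$$
(\widehat\Lambda_{0,\mathcal C}'\widehat\Lambda_{0,\mathcal C})^{-1}\widehat\Lambda_{0,\mathcal C}'\widehat\Lambda_{1,\mathcal C}\widehat f_t.
$$

With residuals $\widehat E_d=U_d(\widehat\beta(d))-\widehat\Lambda_d\widehat F_d'$, the variance estimator has the form of Newey and West (1987):

$$
\widehat V=Q(\widehat\Psi\circ\widehat E),\qquad Q(A)=\sum_k\sum_{s,s'}\Big(1-\frac{|s-s'|}K\Big)_+A_{ks}A_{ks'}.
$$

### A.3 Assumptions

The assumptions refer to the full sample, before the pilot is drawn.

**Assumption A.1 (Moments).** The dimensions $r$ and $p$ are fixed, the slopes are bounded, and $\mathbb E(\|f_s\|^4+\|\lambda_k(d)\|^4+\|X_{ks}\|^4)\le M$.

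**Assumption A.2 (Rank).** With probability approaching one, the following hold for $d=0,1$ and all $b\in\mathbb R^p$.

(a) $F_d'F_d\succeq cT_dI$, $\ \Lambda_d'\Lambda_d\succeq cnI$, and $\Lambda_{\mathcal C}'\Lambda_{\mathcal C}\succeq cn_1I$.

(b) $\|M_{\Lambda_0}Z_0(b)M_{F_0}\|_F^2\ge cnT_0\|b\|^2$ and $\|M_{\Lambda_1}Z_1(b)M_{F_1}\|_F^2\ge cn_0T_1\|b\|^2$.

(c) Let $\Lambda_*$ and $X_*(b)=(X_{ks}'b)$ refer to the reference group in block $d$. Then $\Lambda_*'\Lambda_*\succeq cn_*I$, and $\|M_{\Lambda_*}X_*(b)M_G\|_F^2\ge cn_*T_d\|b\|^2$ for every $T_d\times r$ matrix $G$.

**Assumption A.3 (Errors).** Given the design, $\varepsilon_{ks}=\phi_{ks}(u_{ks},u_{k,s-1},\dots)$, where the $u_{ks}$ are independent over $k$ and $s$. Each $\varepsilon_{ks}$ has mean zero and fourth moment at most $M$. Replacing $u_{k,s-j}$ by an independent copy changes $\varepsilon_{ks}$ by at most $\vartheta_j$ in $L^4$, for a fixed summable sequence $\vartheta_j$. The covariance matrix of $(\varepsilon_{k1},\dots,\varepsilon_{kT})$ is at least $cI$.

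Assumption A.2(c) is the identification condition of Bai (2009), imposed in each block. Assumption A.3 uses the dependence measure of Wu (2005). It takes the place of the eighth moments and the assumed central limit theorems in Bai and Wang, so the two sets of regularity conditions are not formally nested.

### A.4 Proof of Proposition 1

The first lemma collects standard consequences of Assumption A.3. It is conditional on the design.

**Lemma 1 (Errors).** *For nonrandom arrays $A$:*

*(a) $\|\langle A,E\rangle\|_{L^4}\le M\|A\|_F$ and $\operatorname{Var}\langle A,E\rangle\ge c\|A\|_F^2$.*

*(b) $|\operatorname{Cov}(\varepsilon_{ks},\varepsilon_{k,s-j})|\le\gamma_j$ for a summable sequence $\gamma_j$.*

*(c) $\operatorname{Var}(\sum_{k,s}A_{ks}\varepsilon_{ks}\varepsilon_{k,s-j})\le M\|A\|_F^2$ for all $j\ge0$.*

*(d) If $\sum A_{ks}^4/\|A\|_F^4\to0$, then $\langle A,E\rangle$ divided by its standard deviation converges to $N(0,1)$.*

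*Proof.* Write $\varepsilon_{ks}=\sum_{l\ge0}\pi_{ksl}$, where $\pi_{ksl}$ is the change in its conditional mean when $u_{k,s-l}$ is added to the earlier innovations. Then $\|\pi_{ksl}\|_{L^4}\le\vartheta_l$. For fixed $l$, these are martingale differences in $s$ and are independent across $k$. Burkholder's and Minkowski's inequalities give the upper bound in (a), and the lower bound is assumed. Orthogonality gives (b) with $\gamma_j=\sum_l\vartheta_l\vartheta_{l+j}$.

The corresponding increments of $\varepsilon_{ks}\varepsilon_{k,s-j}$ have $L^2$ norm at most $M(\vartheta_l+\vartheta_{l-j})$, with $\vartheta$ zero at negative lags. This gives (c).

For (d), replace $\varepsilon_{ks}$ by its conditional mean given $u_{ks},\dots,u_{k,s-q}$. By the same decomposition, this changes $\langle A,E\rangle$ in $L^2$ by at most

$$
\|A\|_F\sum_l\min\Big(2\vartheta_l,\sum_{l'>q}\vartheta_{l'}\Big).
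$$

The sum tends to zero as $q\to\infty$. For fixed large $q$, listing the units consecutively gives a $q$-dependent array. It satisfies Lyapunov's condition, and the sum of its variances is bounded by a multiple of the variance of its sum. Such an array obeys the central limit theorem (Orey, 1958). ∎

**Lemma 2 (Pilot).** *With probability approaching one and a smaller $c$, Assumption A.2(a)–(b) holds for the remaining units and A.2(c) holds for the pilot. Moreover, with $G_{1,s}$ denoting row $s$ of $G_1$,*

$$
\|M_{G_d}F_d\|_F^2/T_d=o_p(1),\qquad \sum_{s\in\mathcal T_1}\gamma_{|s-t|}\|G_{1,s}\|=O_p(1).
$$

*Proof.* We use the identity

$$
\|M_\Lambda AM_G\|_F^2=\|A\|_F^2-\operatorname{tr}(P_GA'A)-\|(\Lambda'\Lambda)^{-1/2}\Lambda'AM_G\|_F^2.
$$

Removing a vanishing share of one group changes each normalized sum over units by $o_p(1)$. This preserves A.2(a)–(b).

For (c), let $z_k$ stack the block-$d$ loading and $\operatorname{vec}(X_{k,d})/\sqrt{T_d}$, so that $\mathbb E\|z_k\|^4\le M$. By the variance formula for simple random sampling, the pilot averages of $z_kz_k'$ and $X_{k,d}'X_{k,d}/T_d$ differ from the group averages by $O_p(m^{-1/2})$ in Frobenius norm. The three normalized terms in the identity therefore differ by $o_p(1)$, uniformly in $G$ and $\|b\|=1$.

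For the rest, we follow the consistency argument of Bai (2009). Let all matrices refer to the pilot in block $d$, with true slope $\beta$ and estimate $\widetilde\beta$. Lemma 1 gives $\mathbb E\|EE'\|_F^2\le M(m^2T_d+mT_d^2)$, so $\|E\|=o_p(\sqrt{mT_d})$. Put $B=\Lambda F'-X(\widetilde\beta-\beta)$. Optimality gives $\|(B+E)M_G\|_F^2\le\|E\|_F^2$, and hence

$$
\|BM_G\|_F^2\le\|EP_G\|_F^2-2\langle BM_G,E\rangle=o_p(mT_d)(1+\|\widetilde\beta-\beta\|).
$$

The last step holds because $BM_G$ equals $-X(\widetilde\beta-\beta)$ plus a matrix of rank at most $2r$. Lemma 1(a) controls the first part, and $\|E\|$ controls the second.

By A.2(c), the left side is at least $cmT_d\|\widetilde\beta-\beta\|^2$. Thus $\widetilde\beta-\beta=o_p(1)$ and $\|\Lambda F'M_G\|_F^2=o_p(mT_d)$. This proves the first bound.

Finally, let $U=Y-X(\widetilde\beta)$ and $\widetilde\Lambda=UG/T_d$. The first-order condition is $G=U'\widetilde\Lambda(\widetilde\Lambda'\widetilde\Lambda)^{-1}$. The eigenvalues of $\widetilde\Lambda'\widetilde\Lambda/m$ are bounded away from zero in probability, because $\|U-\Lambda F'\|=o_p(\sqrt{mT_d})$. Hence, with one $O_p(1)$ factor for all $s$,

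$$
\|G_{1,s}\|\le O_p(1)\,m^{-1/2}\big(\|Y_{\cdot s}\|+\|X_{\cdot s}\|_F\big).
$$

The expression multiplying $O_p(1)$ has bounded expectation. Summing against $\gamma_{|s-t|}$ proves the second bound. ∎

**Conditioning and normalization.** From now on, condition on the design, the pilot draw and the pilot outcomes. Assumption A.3 continues to hold for the remaining errors.

By Markov's inequality, we may work on an event of arbitrarily high probability on which the conclusions of Lemma 2 hold with deterministic bounds. On this event we may also bound $\|f_t\|$, $|F_d|$, $|\Lambda_d|$, and the norm $|\cdot|$ of each covariate in each block and at date $t$.

The matrix $H_d=F_d'G_d/T_d$ and its inverse are bounded, since $H_dH_d'=F_d'P_{G_d}F_d/T_d$. Replacing $G_d$ by $G_dH_d^{-1}$ leaves $\widehat\tau_{it}^*$ and $\widehat V$ unchanged. After this replacement, $G_d/T_d=P_{G_d}F_d(F_d'P_{G_d}F_d)^{-1}$. Thus

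$$
F_d'G_d/T_d=I,\qquad \|G_d/T_d-F_d(F_d'F_d)^{-1}\|=o(T_d^{-1/2}),\qquad \|M_{G_d}-M_{F_d}\|=o(1). \tag{A.1}
$$

Cauchy–Schwarz gives $|AG_d/T_d|\le M|A|$. Define

$$
\xi_d=E_dG_d/T_d,\qquad \Delta_d=\widehat\Lambda_d-\Lambda_d,\qquad \widetilde b=\widehat\beta(1)-\beta(1).
$$

By Lemma 1(a), $|\xi_d|=O_p(T_d^{-1/2})$.

**Lemma 3 (Slopes and loadings).** *We have $\widehat\beta(0)-\beta(0)=O_p(\eta)$ and*

$$
\widetilde b=\Gamma^{-1}\sum_{k\in\mathcal I}X_{k,1}'M_{F_1}\varepsilon_{k,1}+o_p\big((n_0T_1)^{-1/2}\big)+O_p(\eta).
$$

*With remainders measured in $|\cdot|$,*

$$
\Delta_0=\xi_0+O_p(\eta),\qquad \Delta_1=\xi_1-Z_1(\widetilde b)G_1/T_1+O_p(\eta).
$$

*In particular, $|\Delta_d|=O_p(T_*^{-1/2})$.*

*Proof.* Treat the blocks in turn, dropping the subscript $d$ on matrices. Let $S$ be all units if $d=0$ and $\mathcal I$ if $d=1$. Put $N=T_d\,\#S$, $\theta=\beta(d)$ and $Z^l=Z(\iota_l)$. Each $Z^l$ vanishes outside the rows $S$.

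We have $U(\theta)=\Lambda F'+E+R$, with $R=0$ for $d=0$ and $R=Z_c(\beta(0)-\widehat\beta(0))$ for $d=1$. Once the first block is done, $|R|=O_p(\eta)$.

Consider one iteration starting from $b$. All bounds below are uniform over $\|b-\theta\|\le\epsilon_0$, for a small constant $\epsilon_0$. By (A.1), $L=L(b)=\Lambda+\Delta$, where

$$
\Delta=\xi+\{R+Z(\theta-b)\}G/T_d,\qquad |\Delta|\le O_p(T_*^{-1/2})+M\|b-\theta\|. \tag{A.2}
$$

Hence, with probability approaching one, $L'L\succeq cnI$ and $\|M_L-M_\Lambda\|\le M|\Delta|$. The update $b^+$ solves

$$
\Gamma(b)(b^+-\theta)=\big(\langle Z^l,M_LU(\theta)M_G\rangle\big)_l,\qquad \Gamma(b)_{ll'}=\langle Z^l,M_LZ^{l'}M_G\rangle.
$$

Let $\Gamma^\circ_{ll'}=\langle Z^l,M_\Lambda Z^{l'}M_F\rangle$. Then $\Gamma^\circ\succeq cNI$ and $\|\Gamma(b)-\Gamma^\circ\|\le N\{M|\Delta|+o(1)\}$, so $\|\Gamma(b)^{-1}\|\le M/N$.

Put $\Pi_1=GF'M_G/T_d$ and $\Pi=M_G-\Pi_1$. Both $\|\Pi_1\|$ and $\|\Pi-M_F\|$ are $o(1)$. Since $M_L\Lambda=-M_L\Delta$,

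$$
M_LU(\theta)M_G=M_L\{E\Pi+R\Pi+Z(b-\theta)\Pi_1\}. \tag{A.3}
$$

For any conformable $B$ and $\Pi_2$, the bound $\|L'Z^l\|_F\le M\,\#S\sqrt{T_d}$ gives

$$
|\langle Z^l,M_LB\Pi_2\rangle|\le MN|B|\,\|\Pi_2\|.
$$

The last two terms in (A.3) therefore contribute $N\{O_p(\eta)+o(1)\|b-\theta\|\}$.

For the first term, let $A=Z^l\Pi'$. This matrix is nonrandom, vanishes outside the rows $S$, and has $\|A\|_F\le M\sqrt N$. We have

$$
\langle Z^l,M_LE\Pi\rangle=\langle A,E\rangle-\operatorname{tr}\{(L'L)^{-1}L'EA'L\}.
$$

Lemma 1(a) gives $\|EA'\|_F=O_p(\sqrt{nN})$ and $\|\Lambda'EA'\Lambda\|=O_p(\sqrt{nN\,\#S})$. Also,

$$
\|L'EA'L-\Lambda'EA'\Lambda\|\le M\sqrt{n\,\#S}\;|\Delta|\;\|EA'\|_F.
$$

The trace is thus $N\,O_p\{(nT_d)^{-1/2}+|\Delta|T_d^{-1/2}\}$. Moreover, $\langle A,E\rangle=\zeta_l+o_p(\sqrt N)$, where $\zeta_l=\langle Z^lM_F,E\rangle=O_p(\sqrt N)$. Using (A.2),

$$
b^+-\theta=\Gamma(b)^{-1}\zeta+o_p(N^{-1/2})+O_p(\eta)+o_p(1)\|b-\theta\|. \tag{A.4}
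$$

The starting value satisfies $b^{(0)}-\theta=o_p(1)$. Indeed, its Gram matrix is at least $cNI$, and $\langle Z^l,(\Lambda F'+E+R)M_G\rangle=o_p(N)$.

By (A.4), with probability approaching one, all iterates stay in the ball and satisfy

$$
\|b^{(j+1)}-\theta\|\le\tfrac12\|b^{(j)}-\theta\|+\kappa
$$

for a single $\kappa=O_p(N^{-1/2}+\eta)$. Since $2^{-(J-1)}\le1/T\le\eta$, we get $b^{(J-1)}-\theta=O_p(N^{-1/2}+\eta)$. One more use of (A.4) yields

$$
\widehat\beta(d)-\theta=(\Gamma^\circ)^{-1}\zeta+o_p(N^{-1/2})+O_p(\eta).
$$

For $d=0$ this is $O_p(\eta)$. For $d=1$, $\|\Gamma-\Gamma^\circ\|\le Mn_0^2T_1/n$. Replacing $\Gamma^\circ$ by $\Gamma$ therefore costs $O_p\{(n_0/n)(n_0T_1)^{-1/2}\}=O_p(\eta)$. The loading expansions follow from (A.2). ∎

**Lemma 4 (Factors).** *We have $|\widehat F_d-F_d|=O_p(\delta)$ and*

$$
\widehat f_t-f_t=(\Lambda_1'\Lambda_1)^{-1}\Lambda_1'E_{\cdot t}+O_p(\eta).
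$$

*Proof.* Let $B_0=Z_0(\beta(0)-\widehat\beta(0))$ and $B_1=Z_c(\beta(0)-\widehat\beta(0))-Z_1(\widetilde b)$. Dropping $d$,

$$
\widehat f_s-f_s=(\widehat\Lambda'\widehat\Lambda)^{-1}\widehat\Lambda'(E_{\cdot s}+B_{\cdot s}-\Delta f_s). \tag{A.5}
$$

By Lemma 3, its norm is at most a single $O_p(1)$ factor times

$$
n^{-1}\|\Lambda'E_{\cdot s}\|+T_*^{-1/2}\big(n^{-1/2}\|E_{\cdot s}\|+n^{-1/2}\|X_{\cdot s}\|_F+\|f_s\|\big).
$$

Averaging fourth powers over $s$ and using Lemma 1(a) proves the first claim.

Now take $s=t$ and expand $n^{-1}\widehat\Lambda'(E_{\cdot t}+B_{\cdot t}-\Delta f_t)$ using Lemma 3. Terms containing $Z_1(\widetilde b)$ involve only treated rows, so they are $O_p(n_0\|\widetilde b\|/n)=O_p(\eta)$. Terms containing an $O_p(\eta)$ remainder are $O_p(\eta)$ by Cauchy–Schwarz. Apart from $\Lambda'E_{\cdot t}/n$, three terms remain:

$$
\Delta'\Delta f_t/n=O_p(T_*^{-1}),\qquad \Lambda'\xi f_t/n=O_p\big((nT_1)^{-1/2}\big),\qquad \xi'E_{\cdot t}/n.
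$$

The last is an average of independent terms, with variance $O(1/(nT_1))$. Its mean is bounded by $T_1^{-1}\sum_s\gamma_{|s-t|}\|G_{1,s}\|=O(1/T_1)$. So all three terms are $O_p(\eta)$.

Finally, replacing $\widehat\Lambda'\widehat\Lambda$ by $\Lambda'\Lambda$ in (A.5) costs $O_p(T_*^{-1/2})\,O_p(n^{-1/2}+\eta)=O_p(\eta)$. ∎

**Lemma 5 (Weights).** *We have*

$$
\|\Psi\|_F^2=\{1+o(1)\}\big\{\|a\|^2(\|h_0\|^2+\|h_1\|^2)+\|v\|^2+g'\Gamma^{-1}g\big\}\asymp\nu^2,
$$

*and $\sum\Psi_{ks}^4\le M\delta^2\nu^4$.*

*Proof.* The arrays $ah_1'$ and $W$ are orthogonal. Column $t$ of each has norm at most $M\nu/\sqrt{T_1}$, so their inner products with $v\iota_t'$ are $o(\nu^2)$. The rank conditions then give the first claim.

For the second, split $\Psi$ into pieces supported on the following rectangles.

| Piece | Rectangle $\mathcal R$ | Order of its norm on $\mathcal R$ |
|---|---|---|
| $\pm\iota_ih_d'$ | $\{i\}\times\mathcal T_d$ | $\Vert f_t\Vert/T_d$ |
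| $\mp\omega h_d'$ | $\mathcal C\times\mathcal T_d$ | $\Vert f_t\Vert/(n_1T_d)$ |
| $v\iota_t'$ | $\mathcal I\times\{t\}$ and $\mathcal C\times\{t\}$ | $\Vert\alpha\Vert/n$ |
| $W$ | $\mathcal I\times\mathcal T_1$ | $\Vert g\Vert/(n_0T_1)$ |

For each piece $A$, we have $\sum A_{ks}^4=\#\mathcal R\,|A|_{\mathcal R}^4\le M\delta^2\nu^4$. ∎

**Proof of Proposition 1.** Lemmas 1(a) and 5 give $V\asymp\nu^2$.

By Lemma 3, $\widehat a-a$ is supported on $\mathcal C$, where its norm $|\cdot|$ is $O_p(n_1^{-1}T_*^{-1/2})$. For any $A$ with $n$ rows and a bounded number of columns,

$$
\|A'a\|\le M|A|,\qquad \|A'(\widehat a-a)\|=O_p(T_*^{-1/2})|A|. \tag{A.6}
$$

Control loadings do not change, so $(\Lambda_1-\Lambda_0)'\widehat a=\alpha$. By construction, $\widehat\Lambda_0'\widehat a=0$. These two facts give the exact identity

$$
\widehat\alpha-\alpha=(\Delta_1-\Delta_0)'\widehat a.
$$

Lemma 3 and (A.6) then imply

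$$
\widehat\alpha-\alpha=(\xi_1-\xi_0)'a-G_1'X_{i,1}\widetilde b/T_1+O_p(\eta)=O_p(T_*^{-1/2}).
$$

Thus $(\widehat\alpha-\alpha)'(\widehat f_t-f_t)=O_p(\eta)$. By Lemma 4,

$$
\widehat\tau_{it}^*-\tau_{it}^*=a'(\xi_1-\xi_0)f_t+v'E_{\cdot t}+(X_{it}-X_{i,1}'G_1f_t/T_1)'\widetilde b+O_p(\eta).
$$

By (A.1) and Lemma 1(a), $|\xi_df_t-E_dh_d|=o_p(\|f_t\|T_d^{-1/2})=o_p(\nu)$. Also by (A.1), the vector multiplying $\widetilde b$ equals $g+o(\|f_t\|)$. Lemma 3 gives

$$
g'\widetilde b=\langle W,E_1\rangle+o_p(\nu)+O_p(\eta).
$$

Together with (A.6), these bounds prove (i).

Lemmas 1(d) and 5 give $\langle\Psi,E\rangle/\sqrt V\Rightarrow N(0,1)$ whenever $\nu>0$. Part (ii) follows from (i) and Lemma 6 below. Its special case holds because $K\eta/\nu\le K\delta/\|f_t\|$.

For (iii), $K\eta$ exceeds all the $O_p(\eta)$ and $O_p(\sqrt K\eta)$ terms with probability approaching one. The interval therefore covers, up to an event of vanishing probability, whenever $|\langle\Psi,E\rangle|\le\{z-o_p(1)\}\sqrt V$. If $\nu=0$, this inequality holds trivially. ∎

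**Lemma 6 (Variance estimator).** $\widehat V^{1/2}=V^{1/2}+o_p(\nu)+O_p(\sqrt K\eta)$.

*Proof.* If $A$ is supported on $\mathcal R$, then

$$
\|A\circ B\|_F\le\sqrt{\#\mathcal R}\;|A|_{\mathcal R}|B|_{\mathcal R}.
$$

On every rectangle in Lemma 5, $|E|_{\mathcal R}=O_p(1)$. Lemmas 3 and 4 give $|\widehat E-E|_{\mathcal R}=O_p(\delta)$. Each piece of $\Psi$ satisfies $\sqrt{\#\mathcal R}\,|A|_{\mathcal R}\le M\nu$.

Apart from powers of the sample sizes, each piece is a smooth function of normalized moment matrices, loadings, factors and $\alpha$. The errors in $\widehat\Lambda_d$ and $\widehat\alpha$ are $O_p(T_*^{-1/2})$. The errors in $\widehat F_d$, $\widehat g$, $\widehat\Gamma/(n_0T_1)$ and both versions of $\widehat f_t$ are $O_p(\delta)$.

The pieces of $\widehat\Psi-\Psi$ therefore obey the bounds in the table, with $\|f_t\|$ and $\|g\|$ replaced by $\delta$, and $\|\alpha\|$ replaced by $T_*^{-1/2}$. For each of them, $\sqrt{\#\mathcal R}\,|A|_{\mathcal R}=O_p(\eta)$. Hence

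$$
\|\widehat\Psi\circ\widehat E-\Psi\circ E\|_F=O_p(\eta+\delta\nu).
$$

Since $Q^{1/2}$ is a seminorm with $Q(A)\le K\|A\|_F^2$,

$$
\widehat V^{1/2}-Q(\Psi\circ E)^{1/2}=O_p(\sqrt K\eta)+o_p(\nu).
$$

By Lemma 1(b),

$$
|\mathbb EQ(\Psi\circ E)-V|\le2\|\Psi\|_F^2\sum_{j\ge1}\min(j/K,1)\gamma_j=o(\nu^2).
$$

Apply Lemma 1(c) at each of the at most $2K$ lags. The standard deviation of $Q(\Psi\circ E)$ is then at most $MK(\sum\Psi_{ks}^4)^{1/2}\le MK\delta\nu^2=o(\nu^2)$. ∎

## Appendix B. Proof of Proposition 2

The principal component is proportional to $\widehat f_s=w'Y_{\mathcal C,s}$, where $w$ is the leading eigenvector of the controls' second-moment matrix. The $t$-statistic is invariant to scale, so take $w'\mathbf 1=1$. The noise matrix has spectral norm $o_p(\sqrt{n_1T})$. Standard eigenvector perturbation therefore gives $\|w-\mathbf 1/n_1\|=o_p(n_1^{-1/2})$.

Now $\widehat f_s=f_s+w'\varepsilon_{\mathcal C,s}$. In each block, the averages of $\varepsilon_{\mathcal C,s}$ and $\varepsilon_{\mathcal C,s}\varepsilon_{is}$ have norm $O_p(\sqrt{n_1/T})$. The average of $\varepsilon_{\mathcal C,s}\varepsilon_{\mathcal C,s}'-I$ has norm $O_p(n_1/\sqrt T)$. The least squares loadings are thus

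$$
\widehat\lambda_i(d)=\frac{(1+d)^2}{(1+d)^2+\|w\|^2}+O_p(T^{-1/2})=1-\frac{1+o_p(1)}{(1+d)^2n_1}.
$$

Since $\widehat f_t\overset p\to2$, the estimated effect multiplied by $n_1$ converges in probability to $3/2$.

The regression part of their variance estimator is $O_p(1/T)=o_p(n_1^{-2})$. The factor part equals

$$
\{\widehat\lambda_i(1)-\widehat\lambda_i(0)\}^2\sum_kw_k^2\widehat\varepsilon_{kt}^2.
$$

This is $o_p(n_1^{-2})$, because $\max_kw_k^2=o_p(1/n_1)$ and $\sum_k\widehat\varepsilon_{kt}^2=O_p(n_1)$. The standard error is therefore $o_p(1/n_1)$, and the statistic diverges. ∎

## Appendix C. Proof of Proposition 3

**Part (i).** Dividing each unit by $\sigma_k$ reduces the problem to unit variances. Compute $\Psi$ from the full sample. Lemma 5 gives $\|\Psi\|_F^2/V^*\to1$. Put

$$
\epsilon=u/\|\Psi\|_F,\qquad p_d=(2d-1)(F_d'F_d)^{-1}f_t,\qquad q=(\Lambda_{\mathcal C}'\Lambda_{\mathcal C})^{-1}\lambda_i(0),\qquad b=\Gamma^{-1}g.
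$$

Leaving all other parameters unchanged, define

$$
\begin{aligned}
\Lambda_0^u&=\Lambda_0+\epsilon ap_0', &\qquad \Lambda_1^u&=\Lambda_1+\epsilon ap_1'-\epsilon Z_1(b)F_1(F_1'F_1)^{-1},\\
f_t^u&=f_t+\epsilon(\Lambda_1'\Lambda_1)^{-1}\alpha, & \beta^u(1)&=\beta(1)+\epsilon b.
\end{aligned}
$$

Uniformly over bounded $u$, we have $\|\Lambda_d^u-\Lambda_d\|_F=O(T_d^{-1/2})$ and $\|f_t^u-f_t\|=O(n^{-1/2})$. The mean of the outcome array changes by $\epsilon\Psi$ plus the term $(\Lambda_1^u-\Lambda_1)(f_t^u-f_t)\iota_t'$, whose norm tends to zero.

The control rows of $\Lambda_d^u$ equal $\Lambda_{\mathcal C}A_d$, where $A_d=I-\epsilon qp_d'=I+O(T_d^{-1/2})$. In block $d$, replace the loadings by $\Lambda_d^uA_d^{-1}$ and the factors by $A_df_s^u$. This leaves the mean unchanged and restores common control loadings. The result is a valid model $P_u$, and it satisfies the assumptions because all perturbations vanish. Its effect is

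$$
\tau_u=\lambda_i^u(1)'f_t^u-\lambda_i^u(0)'A_0^{-1}A_1f_t^u+X_{it}'\{\beta^u(1)-\beta(0)\}.
$$

Products of two perturbations are $O(\eta)$. Expanding gives

$$
\begin{aligned}
\tau_u-\tau_0&=\epsilon\big[\{1+\lambda_i(0)'q\}(p_1-p_0)'f_t+\alpha'(\Lambda_1'\Lambda_1)^{-1}\alpha+g'b\big]+O(\eta)\\
&=\epsilon V^*+O(\eta)=\{u+o(1)\}\sqrt{V^*}.
\end{aligned}
$$

The law $P_u$ is within $o(1)$ in total variation of the Gaussian law whose mean is shifted by exactly $u\Psi/\|\Psi\|_F$. In that family, a sufficient statistic is distributed as $N(u,1)$. The minimax risk for estimating $u$ from it over $|u|\le B$ tends to $\mathbb E\,\ell(N(0,1))$ as $B\to\infty$ (van der Vaart, 1998, Chapter 8). Since $\ell$ is bounded and uniformly continuous, (i) follows.

**Part (ii).** Along the path above, $f_t$ and $g$ change by $O(\delta)$, and $\alpha$ changes by $O(T_*^{-1/2})$. The normalized moment matrices change by $o(1)$. Hence $\sqrt{V^*}$ changes by $o(\nu)+O(\eta)=o(\nu)$. Removing the pilot also changes $V^*$ only by a factor $1+o(1)$.

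It therefore suffices to prove the limit along an arbitrary sequence of models satisfying the hypotheses. For equal variances, it follows from Proposition 1(i) and Lemma 5.

For general variances, let $\Psi(\sigma)$ be the weight array of the problem rescaled by $\sigma=(\sigma_k)$, expressed in the original units. Let $a(\sigma)$ be the corresponding contrast.

The estimates $\widehat\sigma_k$ are bounded above and below, and are independent of $E_1$. Given them, the rescaled post-treatment block satisfies the conditions of Lemmas 3 and 4. The proof of Proposition 1(i) uses $E_0$ only through the bound on $\widehat\beta(0)$ and bounds in $|\cdot|$, which survive bounded rescaling. Hence

$$
\widehat\tau_{it}^w-\tau_{it}^*=\langle\Psi(\widehat\sigma),E\rangle+o_p(\nu).
$$

Since $|\widehat E_0-E_0|=o_p(1)$, the average of $(\widehat\sigma_k-\sigma_k)^2$ over each of $\{i\}$, $\mathcal I$ and $\mathcal C$ is $o_p(1)$. The design is bounded, so

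$$
\|\Psi(\widehat\sigma)-\Psi(\sigma)\|_F=o_p(\nu),\qquad \|a(\widehat\sigma)-a(\sigma)\|=o_p(n_1^{-1/2}).
$$

The post-treatment part of $\langle\Psi(\widehat\sigma)-\Psi(\sigma),E\rangle$ is $o_p(\nu)$ by independence. The pre-treatment part is bounded by

$$
\|a(\widehat\sigma)-a(\sigma)\|\,\|(E_0h_0)_{\mathcal C}\|=o_p(\|h_0\|)=o_p(\nu).
$$

Finally, $\langle\Psi(\sigma),E\rangle$ is Gaussian with variance $\{1+o(1)\}V^*$. ∎

## Appendix D. Proof of Proposition 4

**Part (a).** Choose $w$ orthogonal to all control loadings with $w'\lambda_i(0)\ne0$. Let $A=I+\epsilon wf_t'$ for a small $\epsilon\ne0$. In the post-treatment block, replace $f_s$ by $Af_s$ and $\Lambda_1$ by $\Lambda_1A^{-1}$. Outcomes and control loadings are unchanged. The effect changes by $-\epsilon\,w'\lambda_i(0)\|f_t\|^2\ne0$.

**Part (b).** The mean arrays of any two permitted parameter values are within a bounded Euclidean distance. Their total variation distance is therefore bounded away from one.

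Let $d$ be the shorter block. Moving $\lambda_i(d)$ by $T_*^{-1/2}$ in the direction of $f_t$ changes the effect by $\|f_t\|/\sqrt{T_*}$. Moving $f_t$ by $n^{-1/2}$ in the direction of $\alpha$ changes it by $\|\alpha\|/\sqrt n$. If both are moved along a common unit vector, the mixed difference of the four resulting effects has absolute value $(nT_*)^{-1/2}$.

Some two permitted values thus have effects that differ by at least half the largest of these three quantities. Le Cam's two-point inequality completes the proof.

**Part (c).** Take $r=1$, $t=T$ and $f_s=1$ for $s<T$. Let $\lambda_i(0)=0$ and $\lambda_i(1)=1$, and let all other loadings be independent $N(0,1)$. Let the innovations $u_{ks}$ be i.i.d. $N(0,1)$, and put $\epsilon=\vartheta_T/2$. Summability and monotonicity give $T\epsilon\to0$.

In the first model, $f_T=0$ and $\varepsilon_{ks}=u_{ks}$. In the second, $f_T=\epsilon$, and the errors are the same except that, for $k\ne i$,

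$$
\varepsilon_{kT}=-\epsilon\sum_{s\in\mathcal S_k}u_{ks}+\sqrt{1-\epsilon^2(1+\#\mathcal S_k)}\;u_{kT}.
$$

Here $\mathcal S_k$ consists of all dates before $T$ if $k$ is a control, and of the post-treatment dates before $T$ if $k$ is treated.

The $L^4$ distance between two independent standard normal variables is below 2, so the dependence coefficients are at most $\vartheta_j$. Each error covariance matrix is $I+O(\epsilon\sqrt T)$. Both models thus satisfy the assumptions.

In both models, for $k\ne i$, the outcome $Y_{kT}$ is standard normal and independent of the earlier outcomes. The earlier outcomes have the same law in the two models. The two outcome distributions therefore differ only through a shift of $\epsilon\to0$ in the mean of $Y_{iT}$, while the effects are $0$ and $\epsilon$. ∎
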